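\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Optimal Interference due to Coherence Swapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a form of coherence swapping whose visibility is not limited by
the purity of the photons. Independent sources emit $M$ photons in the same
mixed internal state. Counting all but one of them leaves the last in a
superposition of $N$ paths with no common origin. We find the visibility in
closed form. It tends to one with $M$ for every internal state, even a
completely mixed one, which cannot be distilled. If the dominant internal
mode has weight $1-\epsilon\geq 1/2$, we prove that no linear optical set-up
blind to the internal state can guarantee more. For two paths and small
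$\epsilon$ the loss of visibility is $2\epsilon/(M-1)$, against $4\epsilon/M$
for optimal photon distillation followed by swapping. We also show that
feed-forward brings the probability of swapping pure particles arbitrarily
close to one, uniformly in $N$. We apply this to the Aharonov-Bohm effect,
and propose a four-photon test of the improved visibility.
\end{abstract}

PACS NO: 03.67.Bg, 03.67.Hk, 42.50.Ex

Keywords: Quantum interference, independent sources, photon distillation,
Aharonov-Bohm effect

\section*{1. Introduction}

Two paths fed by independent single-particle sources show no first order
interference. Following the work of Yurke and Stoler \cite{ys} and the idea
of entanglement swapping \cite{zzhe}, Pati and \.Zukowski \cite{pz} showed
that a measurement can make them interfere. Each of two photons is split in
two, and one arm of each is sent to a common beam splitter. A single count
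behind it leaves the other photon in a superposition of the two remaining
arms. This ``coherence swapping'' succeeds in half of the runs. Its visibility
is the Hong-Ou-Mandel overlap $\Tr\rho^2$ \cite{hom}, where $\rho$ is the
internal state (spectrum, polarisation) of each photon. How much coherence can
be swapped if the sources emit more photons of the same quality?

In this paper we answer this question for set-ups which do not filter or
resolve the internal state. We give a passive scheme for any number of paths,
compute its visibility for every $\rho$, and prove that it is optimal in the
worst case over all $\rho$ with a given largest eigenvalue
$1-\epsilon\geq1/2$. These results hold to all orders in $\epsilon$. The scheme
succeeds rarely when $M$ is large, so we give a second one which uses
feed-forward. For small $\epsilon$ it approaches the optimal visibility and
unit probability together.

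The closest earlier method is photon distillation, which began with the use of
bunching to symmetrise the internal state \cite{sparrow,marshall}. Fourier
distillers turn $n$ photons into one with error $\epsilon/n+O(\epsilon^2)$,
and succeed with probability close to $1/4$ \cite{saied,som1}. This error is
optimal over all interferometers \cite{som2}. Distilling at both sources and
then swapping therefore gives $1-V\simeq4\epsilon/M$ from $M=2n$ photons.
Our scheme does better because the central station symmetrises the photons of
different sources together. Single-photon entanglement can also be purified by
local linear optics after it is made \cite{sang}, and our bound covers this
strategy too. For related swapping operations, the effect of ancillas on
distinguishability was studied in \cite{hoven}. The Hong-Ou-Mandel limit was
extended in \cite{bagh} to qudit analysers in which each component of the
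output arises from a single assignment of photons to detectors. In our scheme
many assignments contribute, as they do when counting builds up a relative
phase between two pure Fock states \cite{phase}.

Superpositions over many nodes can be heralded by one count behind a multiport
if each source emits a correlated pair of excitations \cite{bell,roga}. Our
sources emit a fixed number of particles. The second scheme combines two known
tools: adaptive weak tapping, or ``bleeding'' \cite{cals,bart}, and the cyclic
symmetry of the Fourier multiport \cite{klm,tichy}.

\section*{2. Coherence swapping with many photons}

Let us consider $N\geq2$ sources $S_j$, $j=0,\dots,N-1$, each with an output
path $a_j$, and a central station. They hold $M$ photons in all. Each photon
starts in its own beam, and the joint internal state is $\rho^{\otimes M}$.
By a {\em swapping set-up} we mean any arrangement of beam splitters, phase
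shifters and photon counters, with vacuum in the unused inputs, such that
\begin{itemize}
\item[(a)] no element acts on, or resolves, the internal state;
\item[(b)] only photons of $S_j$ can reach $a_j$.
\end{itemize}
The photons may be shared unequally, some may belong to the central station,
and the settings may depend on earlier counts. A run is accepted on the basis
of the counts, and we condition on exactly one photon being left in the output
paths.

Let $\ket j$ denote that photon in the path $a_j$. Let $F$ be the fidelity of
its path state with $\ket W=N^{-1/2}\sum_j\ket j$, and put
$Q=1-\ket W\bra W$. We define
\begin{equation}
\vt=\frac{1-F}{(N-1)F},\qquad
V=\frac{NF-1}{N-1}=\frac{1-\vt}{1+(N-1)\vt}. \label{V}
\end{equation}
If the paths are recombined on a balanced multiport, $\vt$ is the mean
intensity of a dark port divided by that of the bright port. For two paths,
with the phase set to the bright fringe, $V$ is the usual visibility.

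Fix a complete record of counts, treating lost photons as counted by unread
detectors. Along this record the set-up is a fixed linear network. Label the
photons by $x$, the counts by slots $y=1,\dots,M-1$, and the output by the slot
$y=0$. Let $j(x)$ be the source of $x$, and let $U_{yx}$ be its amplitude to
reach the detector of slot $y$ or, for $y=0$, the path $a_{j(x)}$. For a
central photon $U_{0x}=0$ and $j(x)$ is immaterial. An internal state
$\ket\psi$ of the $M$ photons goes over into
\begin{equation}
\sum_x\ket{j(x)}\otimes\sum_{\pi:\,\pi(x)=0}A(\pi)P_\pi\ket\psi,\qquad
A(\pi)=\frac{\prod_xU_{\pi(x)x}}{\sqrt{\prod_i n_i!}}. \label{amp}
\end{equation}
Here $\pi$ runs over the bijections from photons to slots, $P_\pi$ moves the
internal state of each $x$ to the slot $\pi(x)$, and $n_i$ is the count at
detector $i$. This is the standard description of partially distinguishable
photons \cite{shch}.

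Now let $M=Nn$ and consider the following set-up. A Fourier $N$-port has the
amplitude $\omega^{jq}/\sqrt N$ from input $j$ to output $q$, where
$\omega=e^{2\pi i/N}$. Each source sends its $n$ photons into a Fourier
$n$-port. The output $0$ meets a beam splitter of transmissivity $t$. The
transmitted beam is $a_j$, and the reflected beam goes to input $j$ of a
central Fourier $N$-port. All other outputs end in counters. We accept the run
if one central counter, say $q$, registers $M-1$ photons and no other counter
fires.

A phase shift $\omega^{jq}$ in each $a_j$ then makes all the $A(\pi)$ equal to
one number $A$, with
\begin{equation}
|A|^2=\frac{1}{(M-1)!}\,\frac tn\left(\frac{1-t}{M}\right)^{M-1}.
\end{equation}
Let $K_x$ be the average of $P_\pi$ over all $\pi$ with $\pi(x)=0$. By
(\ref{amp}) the unnormalised path state is
\begin{equation}
\varrho=|A|^2[(M-1)!]^2\sum_{x,x'}G_{xx'}\ket{j(x)}\bra{j(x')},\qquad
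G_{xx'}=\Tr(K_x\rho^{\otimes M}K_{x'}^\dagger).
\end{equation}
The trace of $\rho^{\otimes k}$ over the symmetric subspace is the complete
symmetric polynomial in the eigenvalues of $\rho$,
\[
h_k=\sum_{i_1\leq\dots\leq i_k}\lambda_{i_1}\cdots\lambda_{i_k}.
\]
Since $K_x^\dagger K_x$ is the symmetriser of all photons but $x$, we have
$G_{xx}=h_{M-1}$. Since $\rho^{\otimes M}$ is permutation invariant, all the
off-diagonal elements have one value $\gamma$. Finally, $M^{-1}\sum_xK_x$ is
the symmetriser of all $M$ photons, so that
$Mh_{M-1}+M(M-1)\gamma=M^2h_M$. The sum in $\varrho$ is
$n(h_{M-1}-\gamma)+nM\gamma\ket W\bra W$, and eliminating $\gamma$ gives
\begin{equation}
\varrho=Mt(1-t)^{M-1}\frac{M!}{M^M}
\left[h_M\ket W\bra W+\frac{h_{M-1}-h_M}{M-1}\,Q\right]. \label{state}
\end{equation}
The probability of success is $N\Tr\varrho$, which is largest at $t=1/M$. For
any $t$,
\begin{equation}
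\vt=\frac1{M-1}\left(\frac{h_{M-1}}{h_M}-1\right). \label{exact}
\end{equation}
For $M=N=2$ we have $h_2=(1+\Tr\rho^2)/2$, and we recover the probability
$1/2$ and the visibility $\Tr\rho^2$ of the original scheme.

Let $1-\epsilon$ be the largest eigenvalue of $\rho$, with $0<\epsilon<1$, and
put
\[
\eta=\frac{\epsilon}{1-\epsilon},\qquad E_M=\sum_{k=0}^M\frac{\eta^k}{k!}.
\]
Divide the other eigenvalues by $1-\epsilon$ and call their complete symmetric
polynomials $g_k$. Then $g_1=\eta$ and
$h_M=(1-\epsilon)^M\sum_{k\leq M}g_k$. Each monomial of degree $k$ occurs at
most $k$ times in $g_1g_{k-1}$, so $g_kk!/\eta^k$ does not decrease with $k$.
Hence $\sum_{k<M}g_k\leq g_ME_{M-1}M!/\eta^M$, and (\ref{exact}) gives
\begin{equation}
\vt\;\leq\;\vt_*\equiv\frac1{M-1}\left[(1+\eta)\frac{E_{M-1}}{E_M}-1\right]
\;<\;\frac{\eta}{M-1}. \label{star}
\end{equation}
If the weight $\epsilon$ is spread evenly over $D$ modes, then
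$g_k=\binom{D+k-1}{k}(\eta/D)^k$. This tends to $\eta^k/k!$ as $D\to\infty$,
so that $\vt\to\vt_*$.

We see that {\em the visibility of the swapped coherence tends to one as $M$
grows, whatever the internal state of the photons.} There is no threshold in
$\epsilon$, and no need for a gap in the spectrum of $\rho$.

For two paths and small $\epsilon$ we have
$1-V=2\epsilon/(M-1)+O(\epsilon^2)$. This is below the distillation value
$4\epsilon/M$ for every $n\geq2$. The difference is larger when $\rho$ is
completely mixed on $D$ modes. A distiller obeying (a) commutes with all
internal unitaries, so its output is again completely mixed, and swapping two
such outputs gives $V=1/D$ for every $M$. In our scheme
$h_k=\binom{D+k-1}{k}D^{-k}$, and
\begin{equation}
V=\frac{M}{M+2D-2}. \label{mixed}
\end{equation}

\section*{3. Optimal coherence swapping}

Let us show that no swapping set-up can guarantee a value below $\vt_*$. We
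use the limit $D\to\infty$ considered after (\ref{star}), known as the
orthogonal bad bit model \cite{sparrow}. Each photon is ``good'', that is, in
the dominant mode, with probability $1-\epsilon$. Otherwise it is ``bad'' and
orthogonal to all the other photons. The probabilities at finite $D$ converge
to those of this model, because two bad photons share a mode with probability
at most $M^2/D$.

Fix an accepted record, with amplitudes $A(\pi)$. A given set of $k$ bad
photons has weight $\eta^k$, apart from the common factor $(1-\epsilon)^M$. Two
terms of (\ref{amp}) interfere only if they put each bad photon in the same
slot.

Call a one-to-one assignment $s$ of $k$ photons to detector slots a
{\em placement} of size $k$, where $0\leq k\leq M-1$. Throughout this section
$m$ stands for $M-k$. A placement leaves $m$ photons and $m-1$ detector slots
free. For a free photon $x$, let $\beta_x(s)$ be the sum of $A(\pi)$ over all
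$\pi$ which extend $s$ and have $\pi(x)=0$. Summing over the free photons, put
\[
\ket{v(s)}=\sum_x\beta_x(s)\ket{j(x)},\qquad
Z(s)=\sum_x\beta_x(s)=\sqrt N\,\langle W\ket{v(s)}.
\]
Suppose the counted bad photons are placed as in $s$. If the output photon is
good, its path state is $\ket{v(s)}$. If it is the bad photon $x$, its path
state is $\beta_x(s)\ket{j(x)}$, which has fidelity $1/N$ with $\ket W$. With
sums over the placements of size $k$, define
\begin{equation}
b_k=\frac{\eta^k}{N}\sum_s|Z(s)|^2,\quad
d_k=\frac{\eta^k}{N-1}\sum_s\|Qv(s)\|^2,\quad
c_k=\frac{\eta^{k+1}}{N}\sum_{s,x}|\beta_x(s)|^2 .
\end{equation}
The record contributes $I_b=\sum_k(b_k+c_k)$ to the bright port and
$I_d=\sum_k(d_k+c_k)$ to the mean dark port. Since these intensities add over
the records, it is enough to prove $I_d\geq\vt_*I_b$.

We need three inequalities. Put $u_k=b_k/m$. The sum $Z(s)$ has $m$ terms, so
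the Schwarz inequality gives
\begin{equation}
c_k\geq\eta u_k. \label{i1}
\end{equation}

Next let $k\leq M-2$, and let $s+xy$ denote $s$ extended by putting the free
photon $x$ in the free slot $y$. Each free slot must be filled by some photon,
so $Z(s)=\sum_xZ(s+xy)$ for each $y$. Therefore
$(m-1)|Z(s)|^2\leq m\sum_{x,y}|Z(s+xy)|^2$. When we sum over $s$, each
placement of size $k+1$ occurs $k+1$ times, and we get
\begin{equation}
(k+1)u_{k+1}\geq\eta u_k. \label{i2}
\end{equation}

Likewise, each free photon must go to the output or to some free slot. Thus for
each $x$
\[
\ket{v(s)}-\beta_x(s)\ket{j(x)}=\sum_y\ket{v(s+xy)}.
\]
We apply $Q$, take squared norms and sum over $x$. On the left we use the
definition of $\ket{v(s)}$ and $\bra jQ\ket j=1-1/N$. On the right we use the
Schwarz inequality for $m-1$ terms. The result is
\[
(m-2)\|Qv(s)\|^2+\frac{N-1}{N}\sum_x|\beta_x(s)|^2
\leq(m-1)\sum_{x,y}\|Qv(s+xy)\|^2 .
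\]
Summing over $s$ gives
\begin{equation}
\eta(m-2)d_k+c_k\leq(m-1)(k+1)d_{k+1}. \label{i3}
\end{equation}

To add up the inequalities (\ref{i3}), define $\delta_{M-1}=0$, $w_{M-1}=1$
and, for $k=M-2,\dots,0$,
\begin{equation}
\delta_k=\frac{w_{k+1}}{(m-1)(k+1)},\qquad w_k=1+\eta(m-2)\delta_k.
\end{equation}
Multiplied by $\delta_k$, (\ref{i3}) reads
$(w_k-1)d_k+\delta_kc_k\leq w_{k+1}d_{k+1}$. The sum over $k$ telescopes to
$w_0d_0+\sum_k\delta_kc_k\leq\sum_kd_k$. Hence
\begin{equation}
I_d\geq\sum_k(1+\delta_k)c_k. \label{dark}
\end{equation}
It is convenient to introduce the numbers
\[
\xi_k=\frac{\eta(1+\delta_k)}{m+\eta},\qquad p_k=(m+\eta)\frac{\eta^k}{k!},
\]
which depend only on $k$, $M$ and $\eta$.

For the set-up of Section 2 all the $A(\pi)$ are equal. Then $d_0=0$, and in
each use of the Schwarz inequality above the terms are equal, so
(\ref{i1})--(\ref{i3}) and (\ref{dark}) are equalities. For that set-up,
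therefore, $I_b=u_0\sum_kp_k$ and $I_d=u_0\sum_kp_k\xi_k$. It exists for every
$M$ (take $N=M$), and we know that it has $\vt=\vt_*$ in the present model.
This proves the identity
\begin{equation}
\sum_kp_k(\xi_k-\vt_*)=0. \label{mean}
\end{equation}

From now on let $M\geq3$ and $\epsilon\leq1/2$, so that $\eta\leq1$ and
$\vt_*<1$. We claim that $\xi_k\leq\xi_{k+1}$. This is equivalent to
$(m-1+\eta)\delta_k\leq1+(m+\eta)\delta_{k+1}$, so it suffices to check that
\begin{equation}
m\delta_k\leq1+m\delta_{k+1}. \label{mono}
\end{equation}
We have $w_{M-1}=w_{M-2}=1$ and $1\leq w_k\leq1+w_{k+1}/(k+1)$. Downward
induction gives $w_k\leq3/2$ for $k\geq2$. For $k\geq1$ the left side of
(\ref{mono}) is at most $mw_{k+1}/[2(m-1)]$. This does not exceed one, because
$w_{k+1}=1$ for $m=2,3$ and $w_{k+1}\leq3/2$ for $m\geq4$. For $k=0$ we use
$w_1\leq1+(M-3)\delta_1$ and $2\delta_1\geq1/(M-2)$ to get
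\[
M\delta_0=\frac{Mw_1}{M-1}\leq1+\frac1{M-1}+(M-2)\delta_1\leq1+M\delta_1 .
\]
This proves the claim.

Let us return to an arbitrary set-up. By (\ref{dark}) and (\ref{i1}),
\begin{equation}
I_d-\vt_*I_b\geq\sum_k\big[(1+\delta_k-\vt_*)c_k-\vt_*mu_k\big]
\geq\sum_kp_k(\xi_k-\vt_*)\,\frac{u_kk!}{\eta^k}.
\end{equation}
By (\ref{i2}) the factor $u_kk!/\eta^k$ does not decrease with $k$. By
(\ref{mean}) we may subtract a constant from it without changing the sum. We
subtract its value at the first $k$ with $\xi_k\geq\vt_*$. Every term is then
non-negative, and so $I_d\geq\vt_*I_b$.

Together with (\ref{star}) this gives our main result. {\em Let $M=Nn\geq3$
and $\epsilon\leq1/2$. The highest visibility that a swapping set-up with $M$
photons can guarantee, for all internal states with largest eigenvalue
$1-\epsilon$, is exactly}
\begin{equation}
V_*=\frac{1-\vt_*}{1+(N-1)\vt_*},
\end{equation}
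{\em and the passive set-up of Section 2 guarantees it.} Feed-forward, stricter
selection of the counts and a different sharing of the photons cannot raise
it.

For $\epsilon>1/2$ we can still use (\ref{i1}), which gives
$b_k\leq Mc_k/\eta$ and hence $I_d\geq\eta I_b/(M+\eta)$. Thus, for every
$\epsilon$, the best guaranteed $\vt$ lies between $\eta/(M+\eta)$ and
$\eta/(M-1)$. Our set-up is asymptotically optimal at any fixed noise level.

\section*{4. Coherence swapping with high probability}

The factor $M!/M^M$ in (\ref{state}) is exponentially small. To see how a high
probability can be reached, let us first take one particle per source, all in
the same pure internal state, and lossless elements.

Each path $a_j$ now passes through a sequence of $R$ beam splitters. In round
$r$ the $N$ reflected beams $e_{j,r}$ go to a central Fourier multiport and are
counted. Once the total count reaches $N-1$, the remaining beam splitters are
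switched off. This requires the paths to be delayed between rounds. All sources
use the same reflectivity $(\tau_r-\tau_{r-1})/(1-\tau_{r-1})$ in round $r$,
where $0=\tau_0<\dots<\tau_{R+1}=1$.

Let $T$ be the cyclic shift $j\to j+1$ (mod $N$) of all the beams. It leaves
the initial state invariant and commutes with the tapping. A count at port $q$
in round $r$ refers to the creation operator
$N^{-1/2}\sum_j\omega^{-jq}e_{j,r}^\dagger$, which $T$ multiplies by
$\omega^q$. After counts at the ports $q_1,\dots,q_{N-1}$, the last particle
must therefore be in an eigenstate of $T$. The single-particle eigenvalues are
non-degenerate, so this state is
\begin{equation}
\ket{W_q}=\frac1{\sqrt N}\sum_j\omega^{-jq}\ket j,\qquad
q\equiv-(q_1+\dots+q_{N-1})\pmod N. \label{Wq}
\end{equation}
Local phase shifts turn it into $\ket W$. Thus every pattern of $N-1$ counts
heralds perfect coherence.

It remains to find how often the total count stops at $N-1$. Later rounds do
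not affect earlier counts, so we may imagine that the tapping is never switched
off. The round in which a particle leaves is then an extra coordinate of that
particle, with $r=R+1$ meaning that it stays. The tapping prepares this
coordinate in the state $\sum_r\sqrt{\tau_r-\tau_{r-1}}\,\ket r$, whatever the
source and internal state, and the multiports do not act on it. Hence the exit
rounds are independent of each other and of everything else. We fail exactly
when the two latest exit rounds coincide.

Choose $\tau_r=[r/(R+1)]^{2/N}$. Each exit round can then be written as
$\lceil(R+1)z\rceil$, where $z\in[0,1]$ has the distribution function
$z^{2/N}$. The two largest values $z<z'$ have the joint density
\[
N(N-1)\,z^{2(N-2)/N}\,\frac4{N^2}(zz')^{2/N-1}
=4\Big(1-\frac1N\Big)\Big(\frac z{z'}\Big)^{1-2/N}\leq4\Big(1-\frac1N\Big).
\]
The region of failure consists of $R+1$ triangles of total area $1/[2(R+1)]$.
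Therefore the probability of success obeys
\begin{equation}
P\geq1-\frac{2(1-1/N)}{R+1}, \label{P}
\end{equation}
with equality for $N=2$. The scheme of \cite{pz} is the case $N=2$, $R=1$. We
conclude that {\em coherence can be swapped onto any number of paths with
probability arbitrarily close to one, using one particle per source and a
number of rounds independent of $N$.}

Let us now combine this with high visibility. We take $\rho$ with small
$\epsilon$ and work to first order, so that at most one photon is bad. We use
the known test behind Fourier distillation \cite{tichy,saied,som1}. If $\ell$
photons enter a Fourier $\ell$-port, one per input, the sum of their output
labels modulo $\ell$ measures the cyclic shift. The test is passed if the sum
is zero. Good photons always pass. If one photon is bad, the $\ell$ shifted
copies of the input are orthogonal, so the test is passed with probability
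$1/\ell$.

First, each source runs the tapping scheme locally on $n$ photons of its own.
It sends the survivor through a Fourier $n$-port, and takes the port predicted
by (\ref{Wq}) as its output. Counters on the other ports must stay silent.
Together with the earlier counts, this is the above test on all $n$ photons.
One of them is bad with probability $n\epsilon$, and the test is then passed
with probability $1/n$. The exit rounds are independent of the ports and
internal states, so the bad photon is the survivor with probability $1/n$. The
output is thus bad with probability $\epsilon/n+O(\epsilon^2)$. This is the
error of the known distillers, but by (\ref{P}) good photons are now accepted
with probability above $1-2/(R+1)$, instead of about $1/4$.

Second, the $N$ survivors are swapped by the tapping scheme with
$\tau_r=r/(R+1)$. We reject runs in which two of them arrive in the same round,
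which has probability at most $N(N-1)/[2(R+1)]$. Each of the $NR$ central
counters is replaced by a Fourier $\ell$-port followed by counters, with fresh
photons in its other $\ell-1$ inputs. The total count behind it shows whether a
photon has arrived. If one has, we require the test to be passed.

If the $N$ survivors are good, the ports and rounds of the arrivals fix the
state (\ref{Wq}), whatever the state of the fresh photons. One survivor is bad
with probability $N\epsilon/n$. With probability $1/N$ it is the one left in
the output, and the fidelity is then $1/N$. Otherwise it is tested, and passes
with probability $1/\ell$. To first order, therefore,
$1-F\leq(\epsilon/n)[1-1/N+(N-1)/\ell]$. The set-up uses $M=Nn+NR(\ell-1)$
photons, and
\begin{equation}
\vt\leq\frac{\epsilon}{Nn}\Big(1+\frac N\ell\Big)+O(\epsilon^2),\qquad
P\geq(1-\epsilon)^M\left[1-\frac{N(N+3)}{2(R+1)}\right].
\end{equation}
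For fixed $N$ we choose $R=\ell=\lceil n^{1/3}\rceil$ and obtain
\begin{equation}
\lim_{\epsilon\to0}\frac\vt\epsilon\leq\frac{1+O(M^{-1/3})}{M},\qquad
\lim_{\epsilon\to0}P=1-O(M^{-1/3}).
\end{equation}
By Section 3 the first limit cannot be below $1/(M-1)$. Hence {\em for weak
noise the optimal visibility and unit probability can be approached together.}

As an example, suppose that for two paths we wish to reduce $1-V$ by a large
factor $K$, with $\epsilon\to0$. The present scheme consumes about $K$ photons.
The distillers of \cite{saied,som1} consume about $4K$ photons at each source,
and the ordinary swapping then succeeds half of the time, which makes $16K$
photons on average.

\section*{5. Many-path swapping and Aharonov-Bohm effect}

The derivation of (\ref{Wq}) and (\ref{P}) also applies to electrons. The only
change is that the initial state has the eigenvalue $(-1)^{N-1}$ of $T$, which
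adds $N(N-1)/2$ to $q$.

Let the paths $a_j$ meet on a final Fourier multiport, and let static flux
lines pass between the beams. Suppose a particle acquires the Aharonov-Bohm
phase \cite{ab} $\alpha_j$ between $S_j$ and the central station, the same in
every round, and $\chi_j$ between $S_j$ and the final multiport. When the
particle of $S_j$ survives, all the others have gone to the centre. That term
therefore gains the phase $\sum_l\alpha_l+\phi_j$, where
$\phi_j=\chi_j-\alpha_j$. After the phase correction, the final port $p$ fires
with probability
\begin{equation}
\frac1{N^2}\Big|\sum_j\omega^{jp}e^{i\phi_j}\Big|^2 .
\end{equation}
The difference $\phi_j-\phi_l$ is the dimensionless flux through the loop
joining $S_j$, the final multiport, $S_l$ and the central station. Flux
dependence of multiparticle correlations is well known \cite{ssb}. Here $N-1$
independent fluxes are written on the state of a single particle, with the
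probability (\ref{P}). The flux swapping of \cite{pz} transfers one flux with
probability $1/2$.

\section*{6. Optical experiment to test the improved visibility}

\subsection*{A. Photons from parametric down conversion}

We take the source model of \cite{pz}. A crystal is pumped by a gaussian pulse
of spectral width $\sigma_p$, and the idler reaches a trigger detector through
a gaussian filter of width $\sigma_f$. In terms of the detunings of the signal
and idler, the amplitude of the pair is proportional to
\[
\exp\left[-\frac{(\nu_s+\nu_i)^2}{2\sigma_p^2}-\frac{\nu_i^2}{2\sigma_f^2}\right].
\]
By Mehler's formula, an amplitude
$\exp[-(a\nu_s^2+2b\nu_s\nu_i+c\nu_i^2)/2]$ has the Schmidt weights
$\lambda_k=(1-\mu)\mu^k$, where $(1-\mu)/(1+\mu)=\sqrt{1-b^2/ac}$. These are
the eigenvalues of the triggered signal state $\rho$, and
\begin{equation}
\Tr\rho^2=\frac{1-\mu}{1+\mu}=\frac{\sigma_p}{\sqrt{\sigma_p^2+\sigma_f^2}}.
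\end{equation}
This is the visibility found in \cite{pz}. Euler's identity gives
$h_M=(1-\mu)^M/\prod_{k=1}^M(1-\mu^k)$, so that
$h_{M-1}/h_M=1+\mu+\dots+\mu^{M-1}$. For two paths, (\ref{V}) and
(\ref{exact}) become
\begin{equation}
V=\frac{M-1-(\mu+\mu^2+\dots+\mu^{M-1})}{M-1+(\mu+\mu^2+\dots+\mu^{M-1})}.
\label{pdc}
\end{equation}

\subsection*{B. Proposed observation with four photons}

Each of two stations has two triggered signal photons, which meet on a 50-50
beam splitter. One output goes on to a beam splitter of transmissivity $1/4$.
The two reflected beams are mixed on a central 50-50 beam splitter, and we
select the runs with three photons in one of its outputs. The two transmitted
beams are recombined after a variable phase shift. No fast switching is needed,
since the fringes belonging to the two central outputs can be recorded
separately. By (\ref{state}) the selected runs make up a fraction
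$(27/1024)(2h_4+h_3)$ of the triggered ones, about $8\%$ for pure photons. We
neglect dark counts and double emissions from one crystal.

Take $\sigma_f=\sigma_p$, so that $\mu=3-2\sqrt2$. The original scheme has
$V=0.707$. Two-photon distillation at each station \cite{sparrow} prepares
$\rho'=(\rho+\rho^2)/(1+\Tr\rho^2)$, and swapping then gives
$V=\Tr\rho'^{\,2}=0.797$. With the same four photons and the same filters,
(\ref{pdc}) predicts $V=0.871$.

A sharper test uses spectrally pure but unpolarised photons. Here swapping two
photons gives $V=1/2$, with or without prior distillation, whereas
(\ref{mixed}) predicts $V=2/3$.

\section*{7. Conclusions}

We have shown that neither the visibility $\Tr\rho^2$ nor the probability $1/2$
is a limit of coherence swapping. A passive set-up brings the visibility
towards one for any common internal state and any number of paths. For
$\epsilon\leq1/2$ it attains exactly the best visibility that can be guaranteed
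with $M$ photons. With feed-forward, pure particles can be swapped almost with
certainty, and for weak noise both improvements can be had together.

Our bound concerns the worst case over $\rho$, and set-ups which are blind to
the internal state. It does not exclude doing better for a particular known
$\rho$, or with a mode-selective filter. We have not found the exact optimum
for $\epsilon>1/2$. It also remains open whether a visibility near the optimum
can be reached with high probability when $M\epsilon$ is large.

\end{document}
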